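# Context-free subset membership in the Heisenberg groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Context-Free Membership* asks whether a given context-free grammar, whose terminals are elements of a group, generates a word with a given product. Parikh's theorem solves this problem in virtually abelian groups. We prove that it is decidable in the Heisenberg groups $\mathrm H_n(\mathbb Q)$ of every dimension. It is also decidable in all finitely generated nilpotent groups whose commutator subgroup has Hirsch length at most one, and in their finite extensions.

In the other direction, the problem is undecidable in every finitely generated solvable or linear group that is not virtually nilpotent of class at most two. In particular, the bound on the Hirsch length cannot be raised.

## 1 Introduction

A membership problem asks whether an element of a group lies in a subset given by a finite description. Its difficulty depends both on the group and on the kind of description allowed; see Lohrey's survey [13]. This paper concerns subsets described by grammars. Let $G$ be a group.

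i. *(Context-Free Membership)* Given $g\in G$ and a context-free grammar over a finite subset of $G$, decide whether some generated word evaluates to $g$.

Equivalently, this is reachability for a pushdown automaton with a register that holds an element of $G$. The problem is decidable in virtually abelian groups, where context-free subsets are effectively rational [3, 15]. It is undecidable if $G$ contains a free submonoid of rank two, by a standard encoding of the Post Correspondence Problem. Among finitely generated solvable or linear groups, this leaves the virtually nilpotent ones. Unless they are virtually abelian, these all contain the Heisenberg group $\mathrm H_3(\mathbb Z)$, and to our knowledge the problem was open even there.

Previous work on Heisenberg groups treats three special cases.

ii. *(Knapsack)* The language has the form $g_1^*\cdots g_m^*$.

iii. *(Submonoid Membership)* The language has the form $\{g_1,\dots,g_m\}^*$.

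iv. *(Rational Subset Membership)* The language is regular.

König, Lohrey and Zetzsche [10] solved Knapsack in Heisenberg groups, using a theorem of Grunewald and Segal on quadratic equations [9]. Colcombet, Ouaknine, Semukhin and Worrell [4] solved Submonoid Membership, and Shafrir [18] solved membership in products of submonoids. Bodart [2] solved Rational Subset Membership in $\mathrm H_3(\mathbb Z)$. His conjecture that this extends to every dimension is a special case of our result. Knapsack and Submonoid Membership are undecidable in large direct powers of $\mathrm H_3(\mathbb Z)$ [10, 16].

The proofs in [2, 18] replace the language by finitely many families $w_0u_1^*w_1\cdots u_m^*w_m$, on which the central coordinate is a quadratic polynomial. Branching creates a new phenomenon. Let $a,b$ generate $\mathrm H_3(\mathbb Z)$, and consider the grammar $X\to aXXa^{-1}\mid b$. Its central coordinate measures the sum of the depths of the letters $b$. Over derivations with $N$ such letters, the minimum has order $N\log N$ and requires trees that branch at every scale.

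Our main combinatorial result says that extremal trees which admit no improving exchange have superlinear cost. This lets us replace them by regular languages that carry a linear penalty, and so decide inequalities for the central coordinate. We then show that an equation either reduces to the Grunewald–Segal theorem or, when unsolvable, has a certificate that can be checked using inequalities.

## 2 Main results

Let $\omega$ be an integer alternating bilinear form on $\mathbb Z^d$, possibly degenerate. Let $G_\omega$ be the group $\mathbb Z^d\times\mathbb Z$ with product
$$(x,z)(x',z')=(x+x',\,z+z'+\omega(x,x')).$$
Write $g=(\pi(g),\zeta(g))$. We call $\pi(g)$ the *displacement* of $g$ and $\zeta(g)$ its *area*. We have
$$\zeta(g_1\cdots g_m)=\sum_i\zeta(g_i)+\sum_{i<j}\omega(\pi(g_i),\pi(g_j)).\tag{1}$$

**Theorem 1.** *Given $d$, $\omega$ and a context-free grammar over a finite subset of $G_\omega$, it is decidable whether some generated word satisfies*

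1. *$\pi=0$ and $\zeta\le 0$;*
2. *$\pi=0$ and $\zeta=0$.*

The Heisenberg group $\mathrm H_n(\mathbb Q)$ consists of the $n\times n$ upper unitriangular rational matrices whose off-diagonal entries vanish outside the first row and the last column.

**Corollary 2.** *Context-Free Membership is decidable*

1. *in $\mathrm H_n(\mathbb Q)$, with $n$ part of the input;*
2. *in every finitely generated group with a finite-index nilpotent subgroup $N$ such that $[N,N]$ has Hirsch length at most one.*

**Theorem 3.** *Let $G$ be a finitely generated group that is solvable or linear over a field. If $G$ is not virtually nilpotent of class at most two, then Context-Free Membership in $G$ is undecidable.*

Theorem 3 applies to the Engel group, a torsion-free nilpotent group of class three whose commutator subgroup is $\mathbb Z^2$. Corollary 2 and Theorem 3 are proved in Appendix A.

## 3 Preliminaries

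### Cones and quadratic polynomials

The next two lemmas are standard in spirit; compare [5, 8].

**Lemma 4.** *(a) Let $Q$ be a rational quadratic form that is non-negative on a rational polyhedral cone $C$. If $Q$ vanishes at a point in the relative interior of a face $F$, then $Q$ is positive semidefinite on $\operatorname{span}F$. The zeros of $Q$ in $C$ form a finite union of rational polyhedral cones.*

*(b) The sum of an absolutely convergent series in $\mathbb R^m$ is a non-negative combination of finitely many of its terms.*

*Proof.* (a) The point is a local minimum of $Q$ on $\operatorname{span}F$, which gives semidefiniteness. The zeros in such a face form its intersection with a rational subspace.

(b) Suppose the sum lay on the relative boundary of the cone generated by the terms. A proper supporting functional would vanish on the sum, hence on every term, a contradiction. ∎

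**Lemma 5.** *Let $f$ be a rational polynomial of degree at most two on $\mathbb N^m$, with quadratic part $Q$. One can compute a finite set $\Lambda$ of non-zero vectors $\lambda\in\mathbb N^m$ with $Q(\lambda)\le0$ that has the following property. For each integer $c$, the set of $k$ with $f(k)\le c$ that dominate no member of $\Lambda$ is finite and computable.*

*Proof.* For each $I\subseteq\{1,\dots,m\}$, decide in the theory of the reals whether $Q$ is positive on $\mathbb R_{\ge0}^I\setminus\{0\}$. If it is, compute $\varepsilon>0$ with $Q(k)\ge\varepsilon|k|^2$ there. If it is not, continuity or Lemma 4(a) gives a non-zero $\lambda\in\mathbb N^I$ with $Q(\lambda)\le0$. Find one and put it in $\Lambda$.

Suppose $k$ dominates no member of $\Lambda$. Let $I$ be the set of coordinates of $k$ that exceed all entries occurring in $\Lambda$. Then $I$ is of the first kind, and the other coordinates are bounded. So $f(k)\ge\varepsilon|k|^2-O(|k|+1)$, with computable constants. ∎

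Grunewald and Segal [9] proved that it is decidable whether a quadratic polynomial with integer coefficients has a zero in $\mathbb N^m$.

### Derivation trees

Our grammars have rules $X\to YZ$ and $X\to a$. Each letter has a value in $G_\omega$, and different letters may share a value. The empty word is replaced by a letter of value $1$. We write $\rho$ for the number of nonterminals.

An *$X$-tree* $T$ is a derivation tree from $X$, with nodes labelled by rules. Its *size* $|T|$ is its number of leaves, $\Psi(T)$ is its vector of rule counts, and $\pi(T),\zeta(T)$ refer to its word. A tree is *complete* if its root is the start symbol. It is *feasible* if it is complete and $\pi(T)=0$.

A *context* is a tree with one subtree replaced by a hole. The path to the hole is its *spine*, and the subtrees hanging off the spine are its *side trees*. Every context is uniquely a product of *steps*, that is, contexts with spine of length one.

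An *$X$-pump* is a context, possibly trivial, whose root and hole both carry $X$. It is *simple* if its spine is a simple cycle of nonterminals. Deleting non-trivial pumps from $T$ as long as possible gives a tree $T^\circ$ of bounded size.

A *refinement* of a grammar is obtained by annotating nonterminals and letters with finite information and discarding some of the annotated rules. Its trees and pumps project to trees and pumps of the original grammar. Restriction to a regular set of trees is a refinement.

Besides Parikh's theorem [15], we use two known facts.

* **Euler's lemma** [7]. Call a vector of rule counts a *circulation* if every nonterminal is counted equally often on left and right sides. Let $T$ be an $X$-tree. If a non-negative integer vector has the same support as $\Psi(T)$ and differs from it by a circulation, then it is the rule vector of an $X$-tree.
* **Kruskal's theorem** [11]. Write $t\sqsubseteq t'$ if $t'$ arises by inserting pumps immediately above nodes of $t$. This is a well-quasi-order, also for trees with a fixed number of distinguished nodes. Upward closed sets are regular.

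Such orders on derivations are used systematically in [1, 12].

Two nonterminals are *equivalent* if each is reachable from the other. A node is *free* if the nonterminals of its sibling and its parent are equivalent. We also call the subtree at a free node free. It is a side tree of some pump of the parent's nonterminal.

**Lemma 6.** *An ancestor-closed set $U$ of nodes with at most $m$ pairwise incomparable free nodes has $O(m+1)$ leaves. The constant is computable from $\rho$.*

*Proof.* Let $U'$ consist of the root, the free nodes of $U$ and their ancestors. It has at most $m+1$ leaves. A component of $U\setminus U'$ is attached either to a leaf of $U'$ or at a node where a branch of $U'$ leaves an equivalence class. So there are $O(m+1)$ components. At each branching within a component, both children leave the class of their parent. Each component therefore has at most $2^\rho$ leaves. ∎

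### The quadratic form of a placement

For a pump $P$, let $w(P)=(u,v)$ be the displacements of its left and right words. Put $s(P)=u+v$, and let $z(P)$ be the sum of the areas of these two words. All three quantities scale linearly under taking powers.

A *placement* in a tree $t$ is a list of $r$ nodes, with repetitions allowed. A *multi-pump* $\mathbf P=(P_1,\dots,P_r)$ assigns to each listed node a pump of its nonterminal. The tree $t[\mathbf P]$ is obtained by inserting each pump immediately above its node, in list order from top to bottom. The inserted words occupy $2r$ ordered *slots* in the word of $t$.

A vector $w=(u_i,v_i)_{i\le r}$ assigns an element of $\mathbb R^d$ to each slot. Let $s(w)$ be the sum of these elements. Let $Q(w)$ be the sum of $\omega(y,y')$ over pairs of them with $y$ before $y'$. For $w=w(\mathbf P):=(w(P_i))_i$, Equation (1) gives
$$\zeta(t[\mathbf P])=\zeta(t)+\sum_i z(P_i)+\ell_t(w)+Q(w),\tag{2}$$
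where $\ell_t$ is an integer linear form determined by $t$ and the placement. Since $\omega$ is alternating, the following hold.

* **(I1)** If $w$ has entries $\delta$ and $-\delta$ at two nodes of one branch, and is zero elsewhere, then $Q(w)=0$.
* **(I2)** Suppose two disjoint subtrees carry placements with the same slot order. If $w$ equals $\delta$ on the first and $-\delta$ on the second, then $Q(w)=2Q(\delta)$.

A vector or multi-pump is *balanced* if $s(w)=0$, and *null* if also $Q(w)=0$. For a null multi-pump,
$$\zeta(t[\mathbf P^j])=\zeta(t)+j\sigma,\qquad \sigma=\sum_i z(P_i)+\ell_t(w).$$
We call $\sigma$ its *slope*. A *descent* is a null multi-pump of negative slope on a feasible tree.

A *scheme* is a family $\{t[P_1^{k_1},\dots,P_r^{k_r}]:k\in\mathbb N^r\}$ with non-trivial pumps. On a scheme, $\zeta$ is quadratic in $k$, and the feasible exponents form a computable semilinear set. By [9] we can decide whether a scheme contains a feasible tree with $\zeta=0$. A slack variable handles $\zeta\le0$.

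Let $\mathcal C_X$ be the closed cone generated by the vectors $w(P)$ of $X$-pumps. It is rational polyhedral by Parikh's theorem. A vector on a placement is *admissible* if each entry lies in the cone of its nonterminal. Pumping inside a side tree and passing to the limit gives the following.

* **(I3)** If $Y$ occurs in a left side tree of an $X$-pump and $(u,v)\in\mathcal C_Y$, then $(u+v,0)\in\mathcal C_X$. For a right side tree, $(0,u+v)\in\mathcal C_X$.

In particular, for a side tree $S$ put $s=\pi(S)-\pi(S^\circ)$. Its *side vector* is $(s,0)$ or $(0,s)$ according to its side, and lies in $\mathcal C_X$.

### Based grammars

A grammar is *based* if it has a feasible tree $t_0$ with the following properties.

* Every complete tree is $t_0[\mu]$ for a unique tuple $\mu$ of pumps, one at each node of $t_0$.
* No rule of $t_0$ occurs in a pump, and every rule occurs in a feasible tree.
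* Each letter occurs only in $t_0$ or only in one particular slot of $\mu$.

The tuples $\mu$ form a monoid $\mathcal M$ under componentwise composition.

**Lemma 7.** *(a) Given a grammar, one can compute finitely many based refinements whose feasible trees together project onto its feasible trees.*

*(b) In a based grammar, every integer combination $y$ of displacements $s(P)$ of pumps equals $s(\mu)$ for some $\mu\in\mathcal M$ with $|\mu|=O(|y|)$.*

*Proof.* (a) Enumerate feasible trees until every feasible tree lies above a listed one. This eventually happens by Kruskal's theorem, and can be tested by Parikh's theorem. For each listed $t_0$, use private rules for its nodes, a private copy of the grammar for the pump at each node, and private letters for each slot. Then delete the rules that occur in no feasible tree.

(b) A product of balanced tuples gives a balanced $\mu^*$ containing every rule outside $t_0$. For a pump $P$ and large $m$, Euler's lemma realizes $\Psi(t_0)+m\Psi(\mu^*)-\Psi(P)$ by a tree $t_0[\mu]$. Then $s(\mu)=-s(P)$. Hence $s(\mathcal M)$ is the lattice generated by the $s(P)$. Expanding $y$ in a basis gives the size bound. ∎

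A grammar is *copositive* if $Q\ge0$ for every balanced multi-pump on a feasible tree. Refinements inherit this property. A based copositive grammar satisfies
$$Q(w)\ge0\quad\text{for every balanced admissible $w$ on a feasible tree.}\tag{$*$}$$
Indeed, $w=\lim w(\mathbf P_m)/m$ for suitable multi-pumps $\mathbf P_m$. By Lemma 7(b), each can be balanced by adding pumps of size $o(m)$.

Property $(*)$ implies a monotonicity. If $t\sqsubseteq t'$ are feasible trees with corresponding placements, then
$$\ell_{t'}(w)\ge\ell_t(w)\quad\text{for every null admissible }w.\tag{3}$$
To see this, write $t'=t[\mathbf R]$. Applying $(*)$ to $w(\mathbf R)$ together with $jw$ gives $Q(w(\mathbf R))+j(\ell_{t'}(w)-\ell_t(w))\ge0$ for all $j\in\mathbb N$.

## 4 A combinatorial problem for derivation trees

In this section we study trees whose area cannot be lowered by exchanging pieces. The main result is Proposition 10.

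Let $\Phi(T)$ be the sum of the depths of the leaves. The *score* of $T$ is $(\zeta(T),-\Phi(T))$, ordered lexicographically. We *rank* trees by score, and break ties by the lexicographic order of their prefix notations. An $X$-tree is *tidy* if it has least rank among the $X$-trees with its rule vector. Subtrees of tidy trees are tidy.

The first lemma gathers the copies of a pump in one place, as is done for words in [2, 18].

**Lemma 8.** *Every context occurring in a tidy tree factors as $\alpha_0P_1^{k_1}\alpha_1\cdots P_m^{k_m}\alpha_m$. Here the $P_i$ are distinct simple pumps, $k_i\geq 1$, and each $\alpha_i$ has fewer than $\rho$ steps.*

*Proof.* Suppose the tree is $T=\alpha P\beta P\gamma$ with $P$ simple. Put $T'=\alpha PP\beta\gamma$ and $T''=\alpha\beta PP\gamma$. The mean of their areas is $\zeta(T)$ by (I1). Likewise, the mean of their values of $\Phi$ is $\Phi(T)$. So all three trees have the same score.

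In prefix notation, the comparisons of $T'$ with $T$ and of $T$ with $T''$ have the same outcome. Both are decided by the left parts of $P\beta$ and $\beta P$ or, if these agree, by their right parts. Tidiness thus forces $P\beta=\beta P$. As $P$ is a primitive word in the steps, $\beta$ is a power of $P$.

Now read the context until a simple pump is first completed, extend that pump to a maximal power, and repeat. By the above, no pump is selected twice. ∎

We call the factors $P_i^{k_i}$ *blocks*.

An $X$-tree $T$ is *unstable* if there are $X$-trees $T_1,\dots,T_m$ whose mean rule vector is $\Psi(T)$ and whose mean score is smaller than the score of $T$. Otherwise it is *stable*. Instability is semi-decidable.

**Lemma 9.** *(a) If $m$ trees witness that $T$ is unstable, then no tidy tree contains $m$ disjoint copies of $T$.*

*(b) If $t[\mathbf P]$ is stable and some $P_i$ is non-trivial, then $Q(w(\mathbf P))>0$.*

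*Proof.* (a) Replace the copies by the witnesses in a uniformly random order. The rule vector is preserved. In (1), the terms between two copies were zero, and afterwards have mean zero. The other contributions of the surrounding tree to $\zeta$ and $\Phi$ are affine in the rule vectors of the copies. So the mean score decreases.

(b) The function $\Phi(t[\mathbf P^j])$ is a strictly convex quadratic in $j$. If $Q(w(\mathbf P))\le0$, then $t$ and $t[\mathbf P^2]$ witness instability. ∎

**Proposition 10.** *For every grammar and every $L$, only finitely many stable trees $T$ satisfy $\zeta(T)\le L|T|$.*

*Proof.* Suppose that $T_n$ are such $X$-trees, with $|T_n|\to\infty$. We pass to subsequences freely.

**Reduction.** We first arrange that, for some constant $C$,
$$\zeta(T)\ge-C|T|\quad\text{for all trees }T.\tag{4}$$
Assume that each coordinate of $\Psi(T_n)$ is constant or tends to infinity. Let $e_1,\dots,e_m$ be a basis of the lattice of integer circulations that vanish on the constant coordinates. Fix $n$ so large that Euler's lemma realizes every $\Psi(T_n)\pm e_j$ by an $X$-tree.

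Let $T$ be any $X$-tree with the same constant coordinates. Write $\Psi(T)=\Psi(T_n)+\sum c_je_j$, where $\sum|c_j|=O(|T|)$. Take $T$ together with $|c_j|$ copies of the tree for $\Psi(T_n)-\operatorname{sgn}(c_j)e_j$, for each $j$. This collection has mean rule vector $\Psi(T_n)$, so stability gives $\zeta(T)\ge-O(|T|)$.

Refine the grammar to count the constant rules, and keep only the nonterminals used by these $X$-trees. The $T_n$ remain stable. Every tree extends to such an $X$-tree by a fixed context, so (4) holds.

Among counterexamples satisfying (4), choose one with the fewest rules. Call a tree *full* if it uses every rule. By minimality,
$$\zeta(S)/|S|\to\infty\quad\text{as }|S|\to\infty\text{ through stable trees that are not full.}\tag{5}$$
So we may assume the $T_n$ are full. We may also assume they are tidy, since the tidy tree with the rule vector of a stable tree has the same score. Subtrees of stable trees are stable. Finally, (2), (4) and continuity give $Q\ge0$ on all admissible vectors, balanced or not.

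Let $\mathcal X$ be the equivalence class of $X$.

**Case 1: no rule has its left side and both children in $\mathcal X$.** Then no free subtree is full.

Build a *skeleton* of $T_n$ from the root. At a node with a free child, discard one free child and continue with the other. At any other internal node, continue with both children. The skeleton consists of boundedly many unbranched paths. Let $S_j$ be the discarded subtrees. We claim that
$$\zeta(T_n)\ge\sum_j\zeta(S_j)-O(|T_n|).\tag{6}$$

Place the side vector of each $S_j$ at its parent. Next, traverse each path with $S_j^\circ$ in place of $S_j$, erasing simple pumps as they are completed. Place the vector of each erased pump at the node where it is completed. This defines an admissible vector.

Compare the polygon formed by its slots with the polygon obtained from the word of $T_n$ by replacing each $S_j$ with the segment $\pi(S_j)$. On each path, fewer than $\rho$ steps remain unerased at any time. So the two polygons can be traversed at bounded distance from each other. They have length $O(|T_n|)$, so their areas $\int\omega(\gamma,d\gamma)$ differ by $O(|T_n|)$. The first area is a value of $Q$, hence non-negative. The second is $\zeta(T_n)-\sum\zeta(S_j)+O(1)$. This proves (6).

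By (4), (5) and (6), the $S_j$ larger than $g$ have total size at most $\varepsilon(g)|T_n|$, where $\varepsilon(g)\to0$ as $g\to\infty$.

Factor the paths by Lemma 8. For each $g$ there are at most $O_g(1)+|T_n|/g$ blocks. The factors $\alpha_i$ therefore have $o(|T_n|)$ steps in all, and hence total size $o(|T_n|)$. The blocks whose pump is larger than $g$ have total size at most $\rho\,\varepsilon(g/\rho)|T_n|$.

Index blocks by their path and their pump. By a diagonal argument, we may assume that each ratio $k_i/|T_n|$ has a limit $\kappa_i$, and that the relative positions of the blocks stabilize. Keep the indices with $\kappa_i>0$. The estimates above give $\sum\kappa_i|P_i|=1$.

The family $w=(\kappa_iw(P_i))_i$ is summable, and $Q$ extends continuously to summable families. Applying (2) to larger and larger finite sets of blocks gives
$$Q(w)=\lim\zeta(T_n)/|T_n|^2=0.$$

Let $F_i$ be the smallest face containing $w(P_i)$ in the cone of its nonterminal. Let $W$ be the space of summable families $\delta$ with $\delta_i\in\operatorname{span}F_i$. For finitely supported $\delta\in W$, both $w\pm\varepsilon\delta$ are admissible when $\varepsilon$ is small, so $Q(\delta)\ge0$. Thus $Q$ is positive semidefinite on $W$, and its zeros form a closed subspace $W_0$.

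Divide the indices into finitely many classes according to path, nonterminal and face. By (I1), a family in $W$ whose sum over each class is zero belongs to $W_0$. Apply Lemma 4(b) to $\sum\kappa_i(w(P_i),|P_i|)$ in each class. We obtain a non-zero, finitely supported $\kappa'\ge0$ with $Q((\kappa_i'w(P_i))_i)=0$.

By Lemma 4(a), we may take $\kappa'$ integral. For large $n$ we have $k_i\ge\kappa_i'$ for all $i$. This contradicts Lemma 9(b).

**Case 2: some rule has its left side and both children in $\mathcal X$.** Let $\Sigma$ be the monoid generated by the displacements $s(P)$ of all pumps. The displacement of every tree is within bounded distance of $\Sigma$.

By (I3), $(s,0)\in\mathcal C_Y$ for all $s\in\Sigma$ and $Y\in\mathcal X$. Placing two such vectors in both orders shows that $\omega$ vanishes on $\Sigma\times\Sigma$.

Let $P$ be a $Y$-pump with $Y\in\mathcal X$ and $w(P)=(u,v)$. Placing $P$ above $(js,0)$ gives $\omega(u,v)+2j\omega(u,s)\ge0$ for all $j$. Together with Lemma 9(b), this shows
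$$\omega(u,s)\ge0\ \text{ for }s\in\Sigma,\qquad \omega(u,s(P))=\omega(u,v)\ge1\ \text{ if $P$ is non-trivial and occurs in }T_n.\tag{7}$$

A context whose spine lies in $\mathcal X$, except possibly for its hole, is a product of boundedly many pumps and steps. Its left displacement $a$ therefore satisfies $\omega(a,s)\ge-O(|s|)$ for $s\in\Sigma$.

We derive two estimates. First, let $S_j$ be disjoint subtrees of $T_n$ with parents in $\mathcal X$. Let $a_j$ be the displacement to the left of $S_j$, and put $s_j=\pi(S_j)-\pi(S_j^\circ)$. Replace the $S_j$ by the $S_j^\circ$ one at a time, and apply (4) to the resulting tree. Since $\omega$ vanishes on $\Sigma\times\Sigma$, Equation (1) gives
$$\zeta(T_n)\ge\sum_j\big(\zeta(S_j)+2\omega(a_j,s_j)\big)-O(|T_n|).\tag{8}$$

Second, consider a block $P^k$ with spine in $\mathcal X$ and $|P|\le g$. Let $a,b,c$ be the displacements to its left, below it and to its right. Deleting it lowers the area by
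$$k^2\omega(u,v)+k\big(z(P)+\omega(a-c,s(P))+\omega(u-v,b)\big)\ge k^2-O_g(k).$$
Here we used (7), and the fact that $b$ and $a+b+c$ are within bounded distance of $\Sigma$. For disjoint blocks of this kind we obtain
$$\zeta(T_n)\ge\sum_i k_i^2-O_g(|T_n|).\tag{9}$$

*Claim. An ancestor-closed set of $\Omega(|T_n|)$ nodes, all in $\mathcal X$, has $\Omega(|T_n|)$ leaves.*

Otherwise, along a subsequence, it consists of $o(|T_n|)$ unbranched paths. Their factorizations contain $\Omega(|T_n|)$ copies of simple pumps, at most $|T_n|/g$ of which are larger than $g$. For a large fixed $g$, we thus have $\Omega(|T_n|)$ copies of size at most $g$. They lie in $o(|T_n|)$ blocks. By Cauchy–Schwarz, this contradicts (9) and $\zeta(T_n)\le L|T_n|$. The claim follows.

The nodes with full subtrees lie in $\mathcal X$. Apply (8) to the maximal subtrees that are not full, whose sizes add up to $|T_n|$. By (4) and (5), at least half of this size lies in subtrees of bounded size. So there are $\Omega(|T_n|)$ nodes with full subtrees. By the claim, there are $\Omega(|T_n|)$ minimal full subtrees.

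Let $c_0$ bound the number of nodes of every $S^\circ$. The nodes with more than $c_0$ minimal full subtrees below them also number $\Omega(|T_n|)$. A second use of the claim gives $\Omega(|T_n|)$ disjoint subtrees $S_j$ in which every rule occurs more than $c_0$ times.

Let $P$ be a non-trivial pump occurring in $T_n$, with spine in $\mathcal X$ and vector $(u,v)$. For large $m$, the vector $y=m(\Psi(S_j)-\Psi(S_j^\circ))-\Psi(P)$ is a non-negative circulation. By Euler's lemma, $\Psi(T_n)+iy$ is the rule vector of a tree for every $i\in\mathbb N$. Letting $i\to\infty$ and using (7) gives $\omega(u,ms_j-s(P))\ge0$. Hence the integer $\omega(u,s_j)$ is at least $1$.

If $S_j$ has depth $D_j$, some nonterminal occurs at least $D_j/\rho$ times above it. Cutting the context into pumps at these occurrences gives
$$\omega(a_j,s_j)\ge D_j/\rho-O(|S_j|).$$
The mean depth of $\Omega(|T_n|)$ distinct nodes of a binary tree tends to infinity. So (4) and (8) give $\zeta(T_n)/|T_n|\to\infty$, a contradiction. ∎

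## 5 An algorithm for the inequality problem

We now prove Theorem 1(1). The method is an exact penalty argument, in the sense of mathematical optimization.

Let $\Gamma$ be a based grammar in which some letters, possibly none, are *marked*. For each nonterminal $Y$, Parikh's theorem gives a regular language with the same letter-count vectors as the language of $Y$. Close this language under reversal. Generate it from a new nonterminal $\bar Y$ by a trim right-linear grammar, put in our normal form. This grammar uses new nonterminals and new marked copies of the letters.

For each rule $X\to YZ$, add $X\to\bar YZ$ if $Z$ is equivalent to $X$, and add $X\to Y\bar Z$ if $Y$ is equivalent to $X$. The result is the *relaxed grammar* $\bar\Gamma$. Replacing each $\bar Y$-subtree by a $Y$-tree with the same letter counts gives a *shadow* in $\Gamma$.

Let $\nu$ count marked letters, and put $\zeta_K=\zeta+K\nu$ for $K\in\mathbb N$. This is the area function for modified letter values. The forms $Q$ and $\ell_t$, stability and tidiness do not depend on $K$.

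A complete tree of $\bar\Gamma$ is *$K$-optimal* if it has least rank, computed with $\zeta_K$, among complete trees of the same size and displacement. Such a tree is tidy.

**Proposition 11.** *Given $\Gamma$ and $K$, one can compute finitely many schemes of complete trees of $\bar\Gamma$ that contain all $K$-optimal trees.*

*Proof.* Let $L$ bound $\zeta_K$ on letters. By (1), a word of length $m$ or its reversal has $\zeta_K\le Lm$. So every free subtree $S$ of a $K$-optimal tree satisfies
$$\zeta_K(S)\le L|S|.\tag{10}$$
Indeed, $S$ is a single letter, or it can be replaced by a suitable $\bar Y$-tree of the same size and displacement.

Fix $g$, and call a node or its subtree *big* if that subtree has size greater than $g$. By Lemma 8, the tidy trees whose set of big nodes has a given number of leaves lie in finitely many computable schemes. By Lemma 6, this applies to the minimal big free subtrees of $K$-optimal trees.

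On each of their schemes, apply Lemma 5 to $\zeta_K-L|\cdot|$. We obtain sets $\Lambda$ and a computable finite set $E_g$ of big trees satisfying (10). Every minimal big free subtree of a $K$-optimal tree either belongs to $E_g$ or has exponents dominating some $\lambda\in\Lambda$.

By Proposition 10, all members of $E_g$ are unstable when $g$ is large. Search simultaneously for such a $g$ and for witnesses. Lemma 9(a) then bounds the number of occurrences of members of $E_g$ in a $K$-optimal tree.

Suppose two disjoint subtrees of a $K$-optimal tree lie in the same scheme and dominate the same $\lambda$. Transfer $\lambda$ from one to the other, in either direction. Both new trees have the original rule vector. By (I2), their mean area is at most the original area, and their mean $\Phi$ is strictly larger. This contradicts tidiness.

We have thus computed a bound on the number of minimal big free subtrees. Lemma 6 bounds the number of leaves of the set of all big nodes, and Lemma 8 gives the schemes. ∎

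**Lemma 12.** *If $\Gamma$ is copositive, then $\bar\Gamma$ satisfies $(*)$.*

*Proof.* Taking shadows shows that the cones of the old nonterminals are unchanged. Consider a pump placed in a $\bar Y$-subtree below a rule $X\to\bar YZ$. Its vector has the form $(u,0)$. For some $y$, there are $Y$-trees of displacement $y+ju$ for all $j\in\mathbb N$. Hence $(u,0)\in\mathcal C_X$. The right side is symmetric.

So the entries placed in such a subtree can be moved to its parent, keeping the order of the non-zero slots. This gives an admissible vector on a shadow, with the same $s$ and $Q$. ∎

For $k\in\mathbb R^r$ write $kw=(k_iw_i)_i$. A null admissible $w$ is *minimal* if every non-zero $k\ge0$ for which $kw$ is null has only positive entries.

Under $(*)$, Lemma 4(a) shows that the $k\ge0$ with $kw$ null form the intersection of the orthant with a rational subspace. This cone is generated by integer vectors of minimal support, and the slope is linear in $k$. So every descent yields a minimal descent on the same tree, consisting of powers of some of its pumps.

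**Lemma 13.** *In a grammar satisfying $(*)$, the minimal null admissible vectors on feasible trees have a bounded number of entries.*

*Proof.* Let $w$ be such a vector, and let $F_i$ be the smallest face containing $w_i$. By Lemma 4(a), $Q$ is positive semidefinite on the space $W$ of balanced vectors with entries in the spaces $\operatorname{span}F_i$. Let $W_0$ be its subspace of zeros.

No non-zero $k\in\mathbb R^r$ with a zero entry satisfies $kw\in W_0$. Otherwise, adding a suitable multiple of $k$ to $(1,\dots,1)$ would contradict minimality.

Suppose more than $2d+1$ entries on one branch have the same nonterminal and face. Choose $2d+1$ of them and a non-trivial relation $\sum k_iw_i=0$. Then $kw\in W_0$ by (I1), a contradiction. So each branch carries boundedly many entries.

Let $S_j$ be the minimal free subtrees containing placed nodes. By Lemma 6, each carries boundedly many entries, and it suffices to bound their number.

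Let $w^j$ be the restriction of $w$ to $S_j$. By (I3), we may replace $w^j$ with the single entry $(s(w^j),0)$ or $(0,s(w^j))$ at the parent of $S_j$. This changes $Q$ by $-Q(w^j)$. Hence $Q(w^j)\le0$.

The placements in the $S_j$ have finitely many types, where a type records the slot order and the faces. Suppose $S_j$ and $S_1$ have the same type, and let $\tilde w^j$ be the copy of $w^j$ on the placement in $S_1$. Then $w^j-\tilde w^j\in W$, and (I2) shows that it lies in $W_0$.

The $\tilde w^j$ lie in a space of bounded dimension. If too many $S_j$ share a type, a proper subfamily satisfies a non-trivial relation $\sum k_j\tilde w^j=0$. Then $\sum k_jw^j\in W_0$, again a contradiction. ∎

**Proposition 14.** *Let $\Gamma$ be based and copositive. Suppose that, for every $K$, $\zeta_K$ is unbounded below on the feasible trees of $\bar\Gamma$. Then $\Gamma$ has a descent whose pumps contain no marked letter.*

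*Proof.* Fix $K$. The function $\zeta_K$ is unbounded below on the feasible $K$-optimal trees of one scheme from Proposition 11. The pumps of this scheme are simple. By Lemma 9(a), a pump with an unstable side tree has bounded exponent on those trees. After fixing such exponents, we may assume that all side trees are stable.

Choose a linear set of feasible exponents on which $\zeta_K$ is unbounded below, and write $\zeta_K$ as a polynomial $f$ in its parameters. By Lemma 5, $f$ has a lower bound $B$ on the vectors that dominate no member of $\Lambda$. Take a minimal $y$ with $f(y)<B$. It dominates some $\lambda\in\Lambda$, and $f(y-\lambda)>f(y)$. By $(*)$, the quadratic part of $f$ vanishes at $\lambda$. So $\lambda$ defines a descent.

We thus have, for each $K$, a minimal descent on a tree $t_K$. It consists of powers of simple pumps $P_1,\dots,P_r$ with stable side trees. By Lemmas 12 and 13 and Kruskal's theorem, we may pass to a subsequence with the following properties.

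* The number $r$ is constant.
* The $t_K$, with their placements, all lie above one feasible tree $t$.
* Each $P_i$ is either constant or has size tending to infinity.

Rescale the exponents to real numbers $\kappa_i$ with $\sum\kappa_i|P_i|=1$, and put $w=(\kappa_iw(P_i))_i$. By (3), $\ell_{t_K}(w)\ge\ell_t(w)\ge-O(1)$.

Let $a,b$ be the side vectors of two side trees on the same side of $P_i$. Then $w(P_i)=a+b+c$, where $c$ is the vector of the pump in which these two trees $S$ are replaced by $S^\circ$. Split the $i$-th entry of $w$ into three consecutive entries $\kappa_ia,\kappa_ib,\kappa_ic$, in any order.

The values of $Q$ for an order and its reverse add up to $2Q(w)=0$. So all six values vanish by $(*)$. Comparing the orders $abc$ and $bac$ shows that the displacements in $a$ and $b$ are $\omega$-orthogonal.

By (1), the term $z(P_i)$ computed with $\zeta_K$ is therefore $\sum_S\zeta_K(S)+O(|P_i|)$, where $S$ runs over the side trees of $P_i$. Since the slope is negative,
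$$\sum_i\kappa_i|P_i|\cdot\frac{\sum_S\zeta_K(S)}{|P_i|}\le O(1),\tag{11}$$
uniformly in $K$.

Call $i$ *good* if $P_i$ is constant and has no marked letter. We have $\zeta_K\ge\zeta$. So by Proposition 10, the fractions in (11) are bounded below, and they tend to infinity when $i$ is not good. Hence $\kappa_i|P_i|\to0$ for those $i$.

A limit of the weights $\kappa_i$ now gives a non-zero, non-negative, null combination of the good pumps alone. By minimality, every index is good. The same pumps then form a descent on a shadow of $t_K$. ∎

**Corollary 15.** *Let a copositive grammar, not necessarily based, have some marked letters. If every $\zeta_K$ is unbounded below on its feasible trees, then it has a descent whose pumps contain no marked letter.*

*Proof.* Since $\zeta_K$ increases with $K$, the hypothesis holds in one of the finitely many refinements from Lemma 7(a). Apply Proposition 14 and project. ∎

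*Proof of Theorem 1(1).* By Lemma 7(a), assume the grammar is based. Mark none of its letters, and run two searches in parallel.

1. Enumerate feasible trees. Answer **yes** on finding one with $\zeta\le0$.
2. For $K=1,2,\dots$, compute the schemes of Proposition 11. Answer **no** if they contain no feasible tree with $\zeta_K\le0$.

Both answers are correct, since a solution gives a feasible $K$-optimal tree with $\zeta_K\le0$ for every $K$.

Suppose there is no solution. Then the grammar is copositive and has no descent. By Proposition 14, there are $K,B\in\mathbb N$ with $\zeta_K\ge-B$ on the feasible trees of $\bar\Gamma$. Those without marked letters are trees of $\Gamma$. So $\zeta_{K+B+1}$ is positive on all of them, and the second search stops. ∎

The *mirror* of a grammar is obtained by negating $\omega$ and the areas of all letters. Applying the algorithm to the mirror decides the condition $\zeta\ge0$.

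## 6 Decidability of Context-Free Membership

We now prove Theorem 1(2). Let $\Gamma$ be based, and let $t_0$ have $r$ nodes. A *solution* is a feasible tree of area zero.

Give each of the $2r$ slots its own copy of $(\mathbb Z^d,\omega)$. Put the displacement of each letter in the copy for its slot, and give the letters of $t_0$ the value $1$. In this *slot valuation*, $t_0[\mu]$ has value $(w(\mu),z(\mu))$, where $z(\mu)=\sum z(P_i)$. By (2), this determines its original value.

Call $\Gamma$ *flat* if, in the slot valuation, $Q$ vanishes for every multi-pump on every complete tree. Flatness is decidable. It suffices to consider placements of at most two nodes. The nonterminals and relative positions that occur are computable, and so are the spans of the pump vectors.

A *certificate* consists of a regular set $R$ of trees and an integer $q\ge1$ such that every feasible $t$ with $q\mid\zeta(t)$ satisfies
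$$\zeta(t)<0\ \text{ if }t\in R,\qquad \zeta(t)>0\ \text{ if }t\notin R.$$
A certificate excludes solutions. A finite tree automaton computes values modulo $q$, so Theorem 1(1) decides whether a given pair $(R,q)$ is a certificate.

### 6.1 Easy case: the grammar is flat

**Proposition 16.** *If $\Gamma$ is flat, one can compute finitely many schemes of complete trees that attain all values of complete trees.*

*Proof.* Work in the slot valuation. The *type* of a node is its nonterminal $X$, together with the restriction to $\mathcal C_X$ of the form $\ell_t$ for that node. By flatness, the type is unchanged when we insert or delete a pump that does not contain the node. So every type occurs in a tree of computably bounded size, and there are finitely many types. By (2), inserting a pump adds to the value a vector that depends only on the pump and the type.

In a complete tree, select one node of each type present. If the tree exceeds a computable size, it contains a non-trivial pump of computably bounded size that avoids the selected nodes. Such a pump lies either in a large subtree without selected nodes, or on a long path without selected nodes whose side trees are small and contain none.

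Delete such pumps until the tree is bounded. Reinsert each of them at the selected node that has the type of its former position. The value is restored. So it suffices to take all schemes consisting of a bounded tree and bounded pumps, each pump being listed at most once at each node. ∎

### 6.2 Intermediate case: the quadratic term takes both signs

In this case we correct the area by rearranging a reserve of letters, so that only a congruence remains. This technique is used for semigroups by Colcombet et al. [4] and by Dong [6].

**Proposition 17.** *Suppose that $\Gamma$ is not flat, and that neither $\Gamma$ nor its mirror is copositive. If there is no solution, there is a certificate.*

*Proof.* Call balanced $\beta,\beta'\in\mathcal M$ *twins* if $w(\beta)=w(\beta')$. Their *gap* is $z(\beta')-z(\beta)$. Replacing a factor $\beta$ by $\beta'$ in a tree changes its area by the gap. The gaps form a subgroup $\delta\mathbb Z$ of $\mathbb Z$.

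Since $\Gamma$ is not flat, pumping gives $\mu_j\in\mathcal M$ of size $O(j)$, with $w(\mu_j)$ affine in $j$ and $z(\mu_j)=cj^2+O(j)$ for some $c\ne0$. The products $\mu_j\mu_j$ and $\mu_{2j}\mu_0$ have the same $w$, and their values of $z$ differ by $2cj^2+O(j)$. By Lemma 7(b), a common factor of size $O(j)$ balances both. So we may take $\delta\ge1$, and there are twins whose gap is arbitrarily large compared with their size.

If no feasible tree has area divisible by $\delta$, then $(\emptyset,\delta)$ is a certificate. Suppose instead that $t_0[\mu]$ is such a tree. We construct a solution.

Choose feasible trees $t_0[\mu_\pm]$ carrying balanced multi-pumps $\mathbf P_\pm$, with $Q>0$ for $\mathbf P_+$ and $Q<0$ for $\mathbf P_-$. Both placements transfer to $t_1=t_0[\mu\mu_+^\delta\mu_-^\delta]$.

Fix twins $\alpha,\alpha'$ with gap $\delta$. Take $0<\varepsilon<1$ and twins $\beta,\beta'$ with $|\beta|>0$ and gap $D>0$, both to be specified. Put $m=\lfloor\varepsilon N/(\delta|\beta|)\rfloor$. For $0\le k\le N$, let $T_k$ be obtained from $t_1$ by inserting
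$$\mathbf P_+^{\delta k},\qquad \mathbf P_-^{\delta(N-k)},\qquad \beta^{\delta m}\alpha^{D}.$$
These trees are feasible. All exponents used are multiples of $\delta$, so $\delta\mid\zeta(T_k)$.

By (1), there is a constant $C$, independent of $\varepsilon$ and $\beta$, such that the following hold for all sufficiently large $N$.

* The last insertion changes the area by at most $C\varepsilon N^2$.
* $|\zeta(T_{k+1})-\zeta(T_k)|\le CN$ for all $k<N$.

First choose $\varepsilon$ so small that $\zeta(T_0)<0<\zeta(T_N)$ for large $N$. Then choose the twins so that $\varepsilon D>2C|\beta|$. Finally take $N$ large.

Some $k$ satisfies $-CN\le\zeta(T_k)\le0$. Write $-\zeta(T_k)=jD+j'\delta$ with $j\ge0$ and $0\le j'<D/\delta$. Then
$$j\le CN/D<\varepsilon N/(2|\beta|)\le\delta m.$$
Replace $j$ copies of $\beta$ by $\beta'$, and $j'$ copies of $\alpha$ by $\alpha'$. The result is a solution. ∎

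### 6.3 Hard case: the quadratic term has one sign

**Proposition 18.** *Suppose that $\Gamma$ or its mirror is copositive. If there is no solution, there is a certificate.*

*Proof.* By symmetry, assume $\Gamma$ is copositive. Let $E$ be the set of feasible trees that carry a descent. By Lemma 13, descents with boundedly many pumps suffice.

By (3), the feasible trees with a placement of given length that supports a descent form a downward closed subset of the feasible trees with such placements. By Kruskal's theorem, this subset is defined by excluding finitely many trees with placements. Projecting away the placements gives a regular set $R$ whose feasible members are exactly $E$.

**The area is bounded below outside $R$.** Apply Corollary 15, with no marked letters, to the refinement of $\Gamma$ by the complement of $R$. This refinement has no descent. So $\zeta$ is bounded below on its feasible trees.

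**For some $q$, no $t\in E$ satisfies both $\zeta(t)\ge0$ and $q\mid\zeta(t)$.** Suppose otherwise. Choose $t_n\in E$ with $\zeta(t_n)\ge0$ and $n!\mid\zeta(t_n)$, and descents $\mathbf P_n$ on them of bounded length.

After passing to a subsequence, all $t_n$, with their placements, lie above one feasible tree $t$. By Lemma 4(a), we may also assume that all $w(\mathbf P_n)$ lie in one rational polyhedral cone of null admissible vectors. Let $h_1,\dots,h_m$ generate the monoid of its integer points.

By (3), the numbers $b_{nj}=\ell_{t_n}(h_j)-\ell_t(h_j)$ are non-negative integers. We may assume that $b_{nj}\to\infty$ for $j$ in some set $J$, and that $b_{nj}=b_j$ is constant for $j\notin J$.

Define an auxiliary grammar. It generates the word of $t[\mathbf P]$, for an arbitrary multi-pump $\mathbf P$ on this placement, followed by $e_1^{y_1}\cdots e_m^{y_m}$. The new letters $e_j$ have displacement zero in the original coordinates. Extra coordinates, on which $\omega$ vanishes, record $w(\mathbf P)-\sum y_jh_j$. For $j\notin J$, give $e_j$ area $b_j$. For $j\in J$, give it area zero and mark it.

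In a feasible tree of this grammar, $w(\mathbf P)=\sum y_jh_j$ is null. If that tree has area $\zeta'$, then by (2) the slope of $\mathbf P$ on $t_n$ is
$$\zeta'-\zeta(t)+\sum_{j\in J}b_{nj}y_j.\tag{12}$$

The auxiliary grammar is copositive, because its balanced multi-pumps project to balanced multi-pumps of $\Gamma$ with the same $Q$. Given $K$, choose $n$ with $b_{nj}\ge K$ for all $j\in J$. By (12), the powers of $\mathbf P_n$ show that $\zeta'+K\nu$ is unbounded below.

Corollary 15 therefore gives a descent without marked letters. Its powers give feasible trees, indexed by $i\in\mathbb N$, with areas $c-i\sigma$ for some $\sigma\ge1$. In these trees the $y_j$ with $j\in J$ do not depend on $i$.

By (12), the corresponding multi-pumps have slopes $c_n-i\sigma$ on $t_n$, where $c_n\ge c-\zeta(t)$. So every $t_n$ carries a descent with slope in $[-M,-1]$, where $M=\max(\sigma,\zeta(t)-c)$ does not depend on $n$.

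For $n\ge M$, this slope divides $\zeta(t_n)\ge0$. A suitable power of the descent then gives a solution, a contradiction.

Finally, replace $q$ by a multiple so large that $\zeta>-q$ on the feasible trees outside $R$. Since there is no solution, $(R,q)$ is a certificate. ∎

*Proof of Theorem 1(2).* By Lemma 7(a), assume the grammar is based. If it is flat, apply Proposition 16 and the Grunewald–Segal theorem. Otherwise, search in parallel for a solution and for a certificate. By Propositions 17 and 18, one of the searches succeeds. ∎

## A Omitted proofs and remarks

*Proof of Corollary 2.* Prefixing the language by $g^{-1}$ reduces the problem to $g=1$.

(1) Consider a matrix with first row $(1,\mathbf a,c)$ and last column $(c,\mathbf b,1)^{\top}$. Send it to $((\mathbf a,\mathbf b),\,2c-\mathbf a\cdot\mathbf b)$. This identifies $\mathrm H_n(\mathbb Q)$ with the rational version of $G_\omega$, for the form $\mathbf a\cdot\mathbf b'-\mathbf a'\cdot\mathbf b$. An automorphism $(x,z)\mapsto(mx,m^2z)$ clears the denominators of the finitely many letters.

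(2) Pass to a torsion-free finite-index subgroup $N_0\le N$. Schreier rewriting is a finite-state transduction. It turns the words representing elements of $N_0$ into words over $N_0$ with the same values, and it effectively preserves context-freeness. So it suffices to treat $N_0$.

The isolator of $[N_0,N_0]$ is trivial or infinite cyclic. It is central, and the quotient by it is free abelian. In the trivial case, $N_0$ embeds in $G_\omega$ with $\omega=0$. Otherwise, let $c$ generate the isolator and let $a_1,\dots,a_d$ lift a basis of the quotient. Define $\omega$ by $[a_i,a_j]=c^{\omega(e_i,e_j)}$. Then $a_i\mapsto(e_i,0)$ and $c\mapsto(0,2)$ define an embedding into $G_\omega$. ∎

*Proof of Theorem 3.* Suppose $G$ contains a free submonoid of rank two. Encode in it an instance $(u_i,v_i)_i$ of the Post Correspondence Problem. The grammar $X\to u_iXv_i^{-1}\mid u_iv_i^{-1}$ generates a word of value $1$ exactly when the instance has a solution.

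Otherwise $G$ is virtually nilpotent. Indeed, a finitely generated linear group without non-abelian free subgroups is virtually solvable [19]. A finitely generated solvable group without a free submonoid of rank two is virtually nilpotent [17].

Let $N$ be a torsion-free nilpotent subgroup of finite index. Its rational Lie algebra has class at least three. In characteristic zero, the identity $[A,[A,B]]=0$ forces class at most two. So some two-generated subalgebra has class at least three.

This subalgebra maps onto the Engel algebra, which has basis $A,B_0,B_1,B_2$ and non-zero brackets $[A,B_0]=B_1$ and $[A,B_1]=B_2$. After rescaling the basis, $A$ and $B_0$ are the images of $\log a$ and $\log b$ for some $a,b\in N$.

Consider a word $a^{n_1}b\,a^{n_2}b\cdots a^{n_m}b\,b^{-k}$, and put $x_i=n_1+\dots+n_i$. Its image in the group of the Engel algebra is
$$\exp\Big(\sum_i\big(B_0+x_iB_1+\tfrac12x_i^2B_2\big)\Big)\exp(x_mA)\exp(-kB_0).$$
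If the word has value $1$, then $x_m=0$, $k=m$ and $\sum x_i^2=0$. So it has value $1$ in $N$ exactly when $k=m$ and all $n_i$ vanish.

Now simulate a two-counter machine [14] by a pushdown automaton that outputs such words. Store counter values $(p,q)$ as a stack of height $h=2^p3^q$. To execute an instruction, the automaton does the following.

1. It guesses the outcome of the zero test, and hence which of $h,2h,3h,h/2,h/3$ is the next height $h'$.
2. It empties the stack while outputting $a^{h'}$, and checks its guess from $h$ modulo $6$.
3. It pushes an arbitrary number $h''$ of symbols and outputs $a^{-h''}b$.

On reaching the halting state, it outputs an arbitrary power of $b^{-1}$. The exponents $n_i$ are the errors $h'-h''$. Hence some output has value $1$ exactly when the machine halts. ∎

**Remarks.** If $\mathcal L_1$ and $\mathcal L_2$ are context-free, so is $\mathcal L_1\mathcal L_2^{-1}$. In the groups of Corollary 2, it is therefore decidable whether two context-free subsets intersect.

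The termination proofs use compactness and give no complexity bound.

Among finitely generated solvable or linear groups, the cases not settled here are the finite extensions of nilpotent groups of class two whose commutator subgroup has Hirsch length at least two. Some of these already have undecidable Knapsack [10]. We do not know whether Context-Free Membership is undecidable in all of them.
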